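\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\app}{app}
\DeclareMathOperator{\Res}{Res}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{algor}[prop]{Algorithm}
\newtheorem{exam}[prop]{Example}

\begin{document}

\title{Computing Weierstrass semigroups from singular plane models:
a proof by counting pole orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Campillo and Farr\'an showed that approximate roots, followed by a
triangulation, compute the Weierstrass semigroup and the spaces
$\mathcal{L}(rP)$ at the only branch $P$ at infinity of a plane curve.
Their proof quotes the Abhyankar--Moh theorem, its converse and an integral
basis algorithm. We give a short proof of the whole result, these three
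ingredients included. The Abhyankar--Moh theorem is obtained from a pigeonhole
argument on pole orders and one induction, without power series.
\end{abstract}

\section{Introduction}

To construct a one-point algebraic geometry code, or to decode it by majority
voting \cite{FR}, one needs the Weierstrass semigroup $\Gamma_P$ of a rational
point $P$ and a function for each of its elements. General methods for
Riemann--Roch spaces, such as \cite{Hess}, produce these data. When $P$ is the
only branch at infinity of a plane model, Campillo and Farr\'an
\cite[Theorem 3.13]{CF} obtain them in a more explicit form. The approximate
roots of the equation give generators of a subsemigroup $S_P$, and the
triangulation of an integral basis gives the missing values. Their theorem also
says that every semigroup of Abhyankar--Moh type occurs as an $S_P$, in every
characteristic. The purpose of this paper is to give a simpler proof of that
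theorem, which is Theorem \ref{main} below.

The difficulty lies in the Abhyankar--Moh theorem \cite{AM}, which is quoted in
\cite{CF}. Its proofs usually begin by constructing auxiliary polynomials, known
as key polynomials, semiroots or pseudo-roots, and determining their values.
This is done with Newton--Puiseux series in \cite{AM,Ab,GwP,PP} and in the recent
survey \cite{AsM}, and with Hamburger--Noether expansions in \cite{Ru}. Two
approaches which avoid these expansions are the closest to ours.
Garc\'{\i}a Barroso and P{\l}oski \cite{GBP} start from a minimal system of
generators of the local semigroup of a branch, build key polynomials with those
values by successive approximation, and pass to approximate roots; the local
result must then be transferred to the affine curve. Richman \cite{Ri}, Kang
\cite{Ka} and Makar-Limanov \cite{ML} treat curves parametrized by polynomials,
by linear algebra over $\F(x)$. In \cite{ML} this requires a termination proof
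for a reduction process, and then an analysis of monomials to exclude negative
powers of $x$.

Our point is that these constructions can be omitted. All one needs to know
about an auxiliary polynomial is that its pole order is \emph{not a multiple of}
a certain integer $d$. Such a polynomial exists because there are too few
multiples of $d$ (Proposition \ref{count}), and this weak property is enough to
carry an induction on $d$ (Proposition \ref{key}). The argument takes place in
the function field of the curve. It uses no completion, characteristic
exponents, local semigroup or irreducibility criterion.

The other ideas are known, and we prove what we use of them. Expansions in powers
of a key polynomial go back to MacLane \cite{Mac}. The substitution
$G\mapsto G+c/n$ is the Tschirnhausen operator of \cite{AM}, and it plays the same
role here as in \cite{GwP,GBP}. The integral closure is found by the
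Grauert--Remmert and Zassenhaus criterion (see \cite{dJ,Tr}), with radicals
computed as in \cite{Se}. The curves with prescribed semigroup are those of
Sathaye--Stenerson and Reguera \cite{SS,Re}. We verify their properties by a
rewriting argument, a special case of the one behind the factor ring theorem for
order domains \cite{GeP}, where \cite{AsM} uses Abhyankar's irreducibility
criterion. Only textbook facts on function fields and discriminants are assumed.

Section 2 fixes the notation and Section 3 contains the proof. Section 4 recalls
how the Feng--Rao distance is read from the result.

\section{Pole orders and plane models}

Let $\F$ be a perfect field of characteristic $p\geq0$. Computations use the
field operations and, if $p>0$, extraction of $p$-th roots. Let $\Upsilon$ be an
absolutely irreducible projective plane curve of degree $m$ with a single branch
$P$ at infinity, rational over $\F$. Denote by $B=\F[x,y]$ its affine ring, by
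$L$ its function field, and by $A$ the integral closure of $B$ in $L$. Thus $A$
consists of the functions with no pole outside $P$.

Call $\rho(u)=-v_P(u)$ the \emph{order} of $u\in L$, with $\rho(0)=-\infty$. For
a subspace $W\subseteq A$, let $\rho(W)\subseteq\N$ be the set of orders of its
non-zero elements. The semigroups to be computed are
\[
S_P=\rho(B)\subseteq\Gamma_P=\rho(A).
\]
One has $\rho(uv)=\rho(u)+\rho(v)$ and $\rho(u+v)\leq\max\{\rho(u),\rho(v)\}$,
with equality if $\rho(u)\neq\rho(v)$. Since $P$ is rational, for non-zero $u,v$
\begin{equation}\label{reduce}
\rho(u)=\rho(v)\quad\Longrightarrow\quad
\rho(u-cv)<\rho(u)\ \text{ for some }c\in\F .
\end{equation}

\begin{prop}\label{basis}
Let $W\subseteq A$ be an $\F$-subspace, and choose one element of $W$ of each
order in $\rho(W)$. These elements form a basis of $W$. In particular,
$\dim W=\sharp\rho(W)$.
\end{prop}

\begin{proof}
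They are independent because their orders are distinct. They span $W$ by
\eqref{reduce} and induction on the order.
\end{proof}

Choose coordinates in which $P$ is centred at $(1:0:0)$. The equation of the
curve is then
\[
F(X,Y)=Y^m+\text{terms of total degree less than }m .
\]
If $m=1$, then $A=B=\F[x]$ and there is nothing to compute, so let $m>1$. As
$[L:\F(x)]=m$ and $P$ is the only pole of $x$, we have $\rho(x)=m$. As $y$ is not
constant and $y/x$ vanishes at $P$, we have $0<\rho(y)<m$. Orders can be
computed by the formula
\begin{equation}\label{res}
\rho(G(x,y))=\deg_X\Res_Y(F,G),\qquad G\in\F[X,Y].
\end{equation}
Indeed, if $u=G(x,y)\neq0$, the resultant is the determinant of multiplication
by $u$ on the free $\F[x]$-module $A$. Its degree is $\dim A/uA$, the number of
zeros of $u$, which equals $\rho(u)$.

The local coordinates $1/x$ and $y/x$ show that the multiplicity of $\Upsilon$ at
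infinity is $e_P(\Upsilon)=m-\rho(y)$. The hypothesis of \cite{CF} is therefore
\begin{quote}
(H)\quad $p=0$, or at least one of $m$ and $\rho(y)$ is prime to $p$.
\end{quote}
Suppose that (H) holds and $p\mid m$. Take $k$ prime to $p$ with $k\rho(y)>m$,
and replace $x$ by $x+y^k$, which has order $k\rho(y)$. This does not change $B$,
$A$ or $P$. In the new plane model $P$ is again centred at $(1:0:0)$, and the
degree is $k\rho(y)$. Hence \emph{in Sections 3.1 and 3.2 we may and do assume
that $p\nmid m$.}

\section{Computing the Weierstrass semigroup}

We first explain how to pass from $S_P$ to $\Gamma_P$. Then we determine $S_P$,
which is the main step, and finally we construct curves with a given $S_P$.

\subsection{Normalization and triangulation}

Let $D\in\F[x]$ be the discriminant of $F$ with respect to $Y$. It is non-zero
because $F$ is irreducible and $p\nmid m$, and the usual trace argument gives
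$DA\subseteq B$. The computations of this subsection can therefore be made in
the finite-dimensional space $D^{-1}B/DB$.

\begin{prop}\label{normal}
An $\F$-basis of $A/B$ can be computed from $F$.
\end{prop}

\begin{proof}
For a ring $O$ with $B\subseteq O\subseteq A$, let $J$ be the radical of the
ideal $DO$, and put $O'=\{u\in L\mid uJ\subseteq J\}$. This is a ring containing
$O$. It lies in $A$ because $J$ is non-zero and finitely generated.

Suppose that $O\neq A$. Some power of $J$ lies in $DO$ and so annihilates $A/O$.
The last non-zero module $J^k(A/O)$ provides $u\in A\setminus O$ with
$uJ\subseteq O$. For $z\in J$ and large $N$ we have $(uz)^N\in D^2A\subseteq DO$,
whence $uz\in J$. Thus $u\in O'\setminus O$. It follows that the iteration
$O\mapsto O'$, started at $B$, becomes stationary exactly at $A$.

It remains to compute $J$ and $O'$. Let $t$ run through generators of the
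algebra $O$, and let $q_t$ be the squarefree part of the minimal polynomial of
$t$ in $O/DO$. Then $D$ and the $q_t(t)$ generate $J$. Indeed they lie in $J$,
and the quotient by them is reduced, being a quotient of a tensor product of
separable $\F$-algebras. Finally, $O'/B$ is cut out of $D^{-1}B/B$ by the linear
conditions $uz\in J$, where $z$ runs through these generators.
\end{proof}

Suppose now that $B$ is given with a basis whose elements have distinct orders;
Section 3.2 will supply one. For $u,v\in A$, the expansions of $Du$ and $Dv$ in
this basis display the orders of $u,v$ and the constant $c$ in \eqref{reduce}.
So the following procedure, which is Algorithm 3.2 of \cite{CF}, is effective.

\begin{algor}[Triangulation]\label{triang}
Let $h_1,\dots,h_s\in A$ represent a basis of $A/B$. Start with $W=B$ and its
given basis. For $i=1,\dots,s$:
\begin{itemize}
\item Put $g_i=h_i$.
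\item While $\rho(g_i)\in\rho(W)$, lower the order of $g_i$ by subtracting a
multiple of the basis element of $W$ of that order.
\item Replace $W$ by $W+\F g_i$, adding $g_i$ to its basis.
\end{itemize}
\end{algor}

During step $i$ the class of $g_i$ modulo $W$ is fixed and non-zero, so its
order decreases within $\N$ and the loop ends. The orders in the basis remain
distinct, and in the end $W=A$. We obtain a basis of $A$ with distinct orders,
and hence
\begin{equation}\label{gamma}
\Gamma_P=S_P\sqcup\{\rho(g_1),\dots,\rho(g_s)\}.
\end{equation}

\subsection{Orders of approximate roots}

Identify $X$ with $x$ and put $K=\F(x)$. For $C\in K[Y]$, write $\deg C$ for the
degree in $Y$ and $\rho(C)$ for the order of $C(y)$. A non-zero polynomial of
degree less than $m$ has finite order, while $\rho(F)=-\infty$. We agree that
\emph{no integer divides $-\infty$}.

If $m=de$, the \emph{approximate root} $\app(d,F)$ is the monic $G\in K[Y]$ of
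degree $e$ such that $\deg(F-G^d)<m-e$. Comparing the coefficients of
$Y^{m-1},\dots,Y^{m-e}$ determines those of $G$ one after another, with no
division except by $d$. So $G$ exists, is unique, and lies in $\F[X,Y]$.

\begin{defi}
A positive divisor $d$ of $m$ is \emph{admissible} if $d\mid\rho(C)$ for every
non-zero $C\in K[Y]$ with $\deg C<m/d$.
\end{defi}

For instance $m$ is admissible, since non-zero elements of $K$ have orders in
$m\Z$. The next statement takes the place of the construction of key
polynomials.

\begin{prop}\label{count}
If $d>1$ is admissible, there is a monic $G\in K[Y]$ of degree $e=m/d$ such that
$d\nmid\rho(G)$.
\end{prop}

\begin{proof}
Since $e<m$, the functions $x^iy^j$ with $0\leq i<e^2$ and $0\leq j\leq e$ are
independent. By Proposition \ref{basis}, their span has $e^3+e^2$ different
orders. These lie in the interval $[0,(e^2+e-1)m)$, which contains only
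$e^3+e^2-e$ multiples of $d$. So some non-zero polynomial of degree at most $e$
has order not divisible by $d$. Its degree is $e$ because $d$ is admissible.
Divide it by its leading coefficient.
\end{proof}

\begin{prop}\label{expand}
Let $d>1$ be admissible and let $G\in K[Y]$ be monic of degree $e=m/d$. Put
$\delta=\rho(G)$, $d'=\gcd(d,\delta)$ and $n=d/d'$.
\begin{itemize}
\item[(a)] The divisor $d'$ is admissible.
\item[(b)] If $H=G^n+\sum_{j<n}c_jG^j$ with $\deg c_j<e$, and
$d'\nmid\rho(H)$, then
\[
\rho(H)<n\delta=\rho(c_0)\qquad\text{and}\qquad
\rho(c_j)<(n-j)\delta\quad\text{for }0<j<n .
\]
\end{itemize}
\end{prop}

\begin{proof}
Any $C$ of degree less than $ne=m/d'$ can be written as $\sum_{j<n}c_jG^j$ with
$\deg c_j<e$. A non-zero term $c_jG^j$ has order congruent to $j\delta$ modulo
$d$, and these $n$ classes are distinct. So $\rho(C)$ is the largest order of a
term, which proves (a).

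For (b), take $C=H-G^n$. If $\rho(C)\neq n\delta$, then
$\rho(H)=\max\{\rho(C),n\delta\}$ would be a multiple of $d'$. Hence
$\rho(C)=n\delta$ and $\rho(H)\leq n\delta$, and the inequality is strict because
$d'\nmid\rho(H)$. Since $d\mid n\delta$, the term of $C$ of largest order is
$c_0$, and all the others have smaller order.
\end{proof}

\begin{prop}\label{key}
If $d$ is admissible, then $d\nmid\rho(\app(d,F))$.
\end{prop}

\begin{proof}
We use induction on $d$. The case $d=1$ holds because $\app(1,F)=F$. For $d>1$,
take $G$ from Proposition \ref{count} and let $e,\delta,d',n$ be as in
Proposition \ref{expand}. Then $n\geq2$, and $d'<d$ is admissible. By induction
$H=\app(d',F)$, which is monic of degree $ne$, satisfies $d'\nmid\rho(H)$.

Among the monic polynomials of degree $e$ and order $\delta$, choose $G$ anew so
that $\deg(H-G^n)$ is least. Write
\[
H=G^n+cG^{n-1}+R,\qquad \deg c<e,\quad \deg R<(n-1)e .
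\]
Proposition \ref{expand}(b) gives $\rho(c)<\delta$, so $G+c/n$ is also monic of
degree $e$ and order $\delta$. If $c\neq0$, then
\[
H-(G+c/n)^n=R-\sum_{k=2}^n\binom nk(c/n)^kG^{n-k}
\]
has degree less than $\deg c+(n-1)e=\deg(H-G^n)$, against the choice of $G$.
Hence $c=0$, that is, $\deg(H-G^n)<ne-e$. Both summands in
\[
F-G^d=(F-H^{d'})+\bigl(H^{d'}-(G^n)^{d'}\bigr)
\]
now have degree less than $m-e$. Therefore $\app(d,F)=G$, and its order $\delta$
is not a multiple of $d$.
\end{proof}

This shows that the following procedure, which is Algorithm 3.4 of \cite{CF},
cannot stop too early. In it, $\gcd(d,-\infty)$ means $d$.

\begin{algor}[Approximate roots]\label{roots}
Put $F_0=X$, $F_1=Y$, $\delta_0=d_1=m$ and $\delta_1=\deg_X\Res_Y(F,Y)$.
For $i=2,3,\dots$:
\begin{itemize}
\item Put $d_i=\gcd(d_{i-1},\delta_{i-1})$.
\item If $d_i=d_{i-1}$, put $h=i-2$ and stop.
\item Otherwise put $F_i=\app(d_i,F)$ and $\delta_i=\deg_X\Res_Y(F,F_i)$.
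\end{itemize}
The output is $(\delta_0,\dots,\delta_h)$ and $(F_0,\dots,F_h)$.
\end{algor}

We describe the output in terms which will also serve for the converse. Let
$\delta_0=m,\delta_1,\dots,\delta_h$ be any positive integers, and put
$d_i=\gcd(\delta_0,\dots,\delta_{i-1})$ and $n_i=d_i/d_{i+1}$. Let $F_0=X$, and
for $1\leq i\leq h$ let $F_i\in\F[X][Y]$ be monic of degree
$m/d_i=n_1\cdots n_{i-1}$. A formal monomial
$F_0^{\lambda_0}\cdots F_h^{\lambda_h}$ has \emph{weight}
$\sum\lambda_i\delta_i$, and it is \emph{standard} if $\lambda_i<n_i$ for all
$i\geq1$. We need two facts.
\begin{itemize}
\item[(S1)] Distinct standard monomials have distinct weights. Indeed, if the
last index at which their exponents differ is $i\geq1$, the weights differ
modulo $d_i$; the case $i=0$ is clear.
\item[(S2)] For $1\leq i\leq h+1$, the standard monomials in $F_0,\dots,F_{i-1}$
form an $\F$-basis of the polynomials in $\F[X][Y]$ of degree less than $m/d_i$.
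Indeed, those with $\lambda_0=0$ are monic, and there is exactly one of each
degree less than $m/d_i$.
\end{itemize}

\begin{prop}[Abhyankar--Moh]\label{AMth}
For the output of Algorithm \ref{roots}, the standard monomials form a basis of
$B$, and their orders are their weights, which are distinct. In particular
$S_P=\langle\delta_0,\dots,\delta_h\rangle$. Moreover:
\begin{itemize}
\item[(I)] $d_{h+1}=1$, and $n_i>1$ for $2\leq i\leq h$;
\item[(II)] $n_i\delta_i\in\langle\delta_0,\dots,\delta_{i-1}\rangle$ for
$1\leq i\leq h$;
\item[(III)] $\delta_{i+1}<n_i\delta_i$ for $1\leq i<h$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{res}, $\delta_i=\rho(F_i)$. The divisor $d_1=m$ is admissible and does
not divide $\delta_1=\rho(y)$. If $d_i>1$ is admissible and $d_i\nmid\delta_i$,
then $\delta_i>0$ and $d_{i+1}<d_i$. Also $d_{i+1}$ is admissible by Proposition
\ref{expand}(a), and $d_{i+1}\nmid\delta_{i+1}$ by Proposition \ref{key}. So the
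$d_i$ decrease strictly until they reach $1$. At that point $F_i=F$, and the
algorithm stops at the next step. This proves (I), and the assertions about $B$
and $S_P$ follow from (S1) and (S2).

Proposition \ref{expand}(b), with $G=F_i$ and $H=F_{i+1}$, gives
$\delta_{i+1}<n_i\delta_i=\rho(c_0)$, which contains (III). Here $c_0$ is the
remainder of $F_{i+1}$ modulo $F_i$, so it lies in $\F[X][Y]$ and has degree less
than $m/d_i$. By (S1) and (S2), its order is the weight of a monomial in
$F_0,\dots,F_{i-1}$. This is (II).
\end{proof}

\begin{exam}
The curve of \cite[Example 3.10]{CF} is $F=(Y^3+X)^3+Y^8+Y^2$ over $\F_2$. Here
$\rho(x)=9$ and $\rho(y)=3$, so $d=3$ is admissible. The equation shows that
$G=Y^3+X$ has order $8$. In the proof of Proposition \ref{key} we thus have
$d'=1$, $n=3$ and $H=F$. The substitution $G\mapsto G+c/n$ is made twice, first
with $c=Y^2$, of order $6$, and then with $c=Y+1$, of order $3$. It leads to
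$\app(3,F)=Y^3+Y^2+Y+X+1$, still of order $8$. Hence
$S_P=\langle9,3,8\rangle$.
\end{exam}

\subsection{Curves with a prescribed semigroup}

In this subsection the characteristic is arbitrary. Let
$\delta_0=m,\delta_1,\dots,\delta_h$ satisfy (I)--(III). We may suppose that
$h\geq1$ and that all the $\delta_i$ are positive, since otherwise $m=1$ and a
line will do. By (II) we can define
\[
F_0=X,\qquad F_1=Y,\qquad F_{i+1}=F_i^{n_i}-M_i\quad(1\leq i\leq h),
\]
where $M_i$ is any monomial in $F_0,\dots,F_{i-1}$ of weight $n_i\delta_i$.

\begin{prop}\label{converse}
The curve $F_{h+1}=0$ is absolutely irreducible, of degree
$\max\{\delta_0,\delta_1\}$, and has a single branch $P$ at infinity, which is
rational. One has $\rho(F_i)=\delta_i$ for $0\leq i\leq h$, and
$S_P=\langle\delta_0,\dots,\delta_h\rangle$.
\end{prop}

\begin{proof}
First, $F_i$ is monic in $Y$ of degree $e_i=m/d_i$ for $1\leq i\leq h+1$. Assume
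this up to some $i\leq h$. By (III) the ratios $\delta_j/e_j$ decrease strictly,
so $\deg F_j<\delta_je_i/\delta_i$ for $1\leq j<i$, and trivially for $j=0$.
Hence $\deg M_i<n_ie_i=e_{i+1}$, which gives the assertion for $i+1$.

By (S2), the standard monomials form a basis of $B=\F[X,Y]/(F_{h+1})$. For
$0\neq u\in B$, let $w(u)$ be the largest weight in the expansion of $u$. By
(S1), only one term has this weight.

We claim that every monomial of weight $t$ is equal in $B$ to a standard monomial
of weight $t$ plus a combination of standard monomials of smaller weight. If
$\lambda_i\geq n_i$ for some $i\geq1$, replace a factor $F_i^{n_i}$ by
$M_i+F_{i+1}$. The first resulting monomial has weight $t$ and lexicographically
smaller $(\lambda_h,\dots,\lambda_1)$. The second has smaller weight by (III) if
$i<h$, and vanishes in $B$ if $i=h$. The claim follows by lexicographic induction
on $(t,\lambda_h,\dots,\lambda_1)$.

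By the claim, $w(F_i)=\delta_i$, the values of $w$ form the semigroup
$\langle\delta_0,\dots,\delta_h\rangle$, and for non-zero $u,v$ one has $uv\neq0$
and $w(uv)=w(u)+w(v)$. So $B$ is a domain. The same holds over $\overline{\F}$,
so the curve is absolutely irreducible. Moreover $-w$ extends to a valuation of
the function field $L$, with value group $\Z$ by (I). At the corresponding place
$P$, the function $x$ has a pole of order $m=[L:\F(x)]$, which is the degree of
its whole pole divisor. Thus $P$ is rational and is the only pole of $x$. Since
$y$ is integral over $\F[x]$, there is no other branch at infinity. Finally, the
degree of the curve is the order of a general linear combination of $x$ and $y$,
namely $\max\{\delta_0,\delta_1\}$.
\end{proof}

Collecting these results, we obtain the theorem of Campillo and Farr\'an.

\begin{thm}\label{main}
Let $\F$ be a perfect field of characteristic $p\geq0$.
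\begin{itemize}
\item[(a)] Let $\Upsilon$ be an absolutely irreducible projective plane curve of
degree $m$ over $\F$, having a single branch $P$ at infinity, rational over $\F$.
Suppose that $p=0$ or $p\nmid\gcd(m,m-e_P(\Upsilon))$. Then Algorithms
\ref{roots} and \ref{triang}, run in the coordinates of Section 2, compute
$\Gamma_P$ and, for each $t\in\Gamma_P$, a function with pole divisor $tP$. For
every $r\in\Gamma_P$, the functions with $t\leq r$ form a basis of
$\mathcal{L}(rP)$.
\item[(b)] For every $p$ and every sequence $\delta_0,\dots,\delta_h$ satisfying
{\rm(I)--(III)}, one can construct an absolutely irreducible plane curve over
$\F$ with a single, rational, branch $P$ at infinity and
$S_P=\langle\delta_0,\dots,\delta_h\rangle$.
\end{itemize}
\end{thm}

\begin{proof}
For (a), reduce to $m>1$ and $p\nmid m$ as in Section 2. By Proposition
\ref{AMth}, Algorithm \ref{roots} gives $S_P$ and a basis of $B$ with distinct
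orders. Expansions in this basis are found by successive divisions by
$F_h,\dots,F_1$. Proposition \ref{normal} gives a basis of $A/B$. Algorithm
\ref{triang} then gives $\Gamma_P$ by \eqref{gamma}, the functions being the
standard monomials and $g_1,\dots,g_s$. The last assertion is Proposition
\ref{basis} for $W=\mathcal{L}(rP)$. Part (b) is Proposition \ref{converse}.
\end{proof}

\section{Application to the Feng--Rao distance}

For completeness we recall how the Feng--Rao distance is obtained once the
semigroup is known. The count is the one in
\cite[Proposition 4.4 and Theorem 4.5]{CF}. For a numerical semigroup $S$ and
$r,t\in S$, put
\[
\nu(t)=\sharp\{(a,b)\in S^2\mid a+b=t\},\qquad
\delta_{FR}(r)=\min\{\nu(t)\mid t\in S,\ t\geq r\}.
\]
Fix a non-zero $m\in S$. For $k\in\Z/m\Z$, the Ap\'ery element $a_k$ is the least
element of $S$ in the class $k$.

\begin{prop}
Let $t_j$ be the least element of $S$ in the class $j$ with $t_j\geq r$. Then
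\[
\nu(t)=\sum_{k\in\Z/m\Z}\max\Bigl\{0,\,1+\frac{t-a_k-a_{t-k}}{m}\Bigr\},
\qquad
\delta_{FR}(r)=\min_{j\in\Z/m\Z}\nu(t_j).
\]
\end{prop}

\begin{proof}
The pairs counted by $\nu(t)$ with $a$ in the class $k$ are
$(a_k+lm,\,a_{t-k}+l'm)$, where $l,l'\geq0$ and $l+l'=(t-a_k-a_{t-k})/m$. This
gives the first formula. That formula shows that $\nu(t+m)\geq\nu(t)$, and the
second follows.
\end{proof}

For $S=S_P$ and $m=\delta_0$, the Ap\'ery elements are the weights of the $m$
standard monomials with $\lambda_0=0$. By \eqref{gamma}, those of $\Gamma_P$ are
found by taking, in each class, the least of these weights and of the numbers
$\rho(g_1),\dots,\rho(g_s)$.

\end{document}
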